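\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\ran}{\mathrm{ran}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{The Eigenvalues of the Density Matrix of Finite Dimensional
Spin Glasses Are an Exact Test of Replica Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the Gaussian Edwards-Anderson model, in any dimension
and at any positive temperature, the density matrix has more than one
extensive eigenvalue if and only if replica symmetry is broken. This
follows from two inequalities that hold at every lattice size. We also
prove that the density matrix of a large window has zero, one or
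infinitely many extensive eigenvalues. For the long range spin glass on
a ring we deduce that at low temperature there are infinitely many. We
do not determine which case occurs in four dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Replica Symmetry Breaking (RSB)~\cite{MPV} describes the spin glass
phase in terms of many competing states. For the
Sherrington-Kirkpatrick model this description is now a
theorem~\cite{SK}. For the Edwards-Anderson (EA) model in a fixed
dimension it is still opposed by the droplet picture~\cite{FH}, which
has a single pair of states.

Sinova {\em et al.}~\cite{SINOVA} proposed to settle the question with
the spectrum of the spin correlation matrix, or density matrix. They
argued that RSB is equivalent to the presence of several extensive
eigenvalues, one for each pair of pure states. Their data in four
dimensions, for sizes $L\le6$, favored a single one. Correale, Marinari
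and Mart\'\i n-Mayor~\cite{CMM} reached $L=8$. At $T=1$ they
extrapolated the sum of the squares of the subleading eigenvalues to
$0.0102\pm0.0004$, and concluded in favor of RSB. Hukushima and
Iba~\cite{HI} found a second extensive eigenvalue for $L\le10$ with
binary couplings. To our knowledge the criterion behind these studies
has never been proved for a short range model. For general spin systems
it is false.

The closest rigorous results concern states rather than eigenvalues.
Newman and Stein~\cite{NS} showed that the infinite volume states of
the EA model cannot be finite mixtures of two or more pairs of pure
states. Arguin and Damron~\cite{AD} recovered this from the stochastic
stability of the link overlap~\cite{AC}. Newman, Read and
Stein~\cite{NRS} proved that the pure states of a given Gibbs state
share their self-overlap, and Read~\cite{READ} classified the possible
Gibbs states of mixed $p$-spin models. These results do not count the
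eigenvalues, since infinitely many states could have magnetizations
spanning a space of small dimension. Nor do they apply to the matrix of
the whole lattice, which is the one that is measured.

Here we turn the criterion into a theorem, for the model and the
observable of Ref.~\onlinecite{CMM} and with no perturbation of the
Hamiltonian. We show that in an ordered phase this observable is
bounded above and below by multiples of the variance of the squared
overlap, uniformly in $L$. We then strengthen the criterion: in the
thermodynamic limit a second extensive eigenvalue implies infinitely
many.

Very recently Franz, Parisi and Ricci-Tersenghi~\cite{FPR} proved that
the overlap fluctuates at low temperature in the long range spin glass
on a ring~\cite{KAS}. We borrow from them the use of the Brascamp-Lieb
inequality. Their result, combined with ours, proves for the ring a
stronger form of what Ref.~\onlinecite{CMM} inferred numerically in
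four dimensions.

Section~\ref{MODEL} defines the models, states the results and gives
two examples. The proofs are in sections~\ref{FINITE} and~\ref{LIMIT}.
Section~\ref{RESULTS} applies the results to the four dimensional model
and to the ring, and section~\ref{END} contains our conclusions.

\section{The Model and its Density Matrix\label{MODEL}}

We consider $N$ spins $\sigma_i=\pm1$ at inverse temperature
$0<\beta=1/T<\infty$, with
\begin{equation}
H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j\,.
\end{equation}
The couplings are independent centered Gaussians of variances $v_{ij}$.
In the {\em EA model} the sites form a periodic lattice of side $L$ in
dimension $D\ge2$, with $v_{ij}=1$ for nearest neighbors and $0$
otherwise. In the {\em ring}, $D=1$, $N=L$ and $v_{ij}=d(i,j)^{-\rho}$,
where $d$ is the periodic distance and $1<\rho<2$. For a bond
$e=\{i,j\}$ we put $s_e=\sigma_i\sigma_j$.

The Gibbs measure is called $\Gamma$. Brackets denote the average over
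independent replicas drawn from $\Gamma$, $\av{f;g}$ is a connected
correlation, and an over-line is the disorder average. The density
matrix is
\begin{equation}
c_{ij}=N^{-1}\av{\sigma_i\sigma_j}\,.
\end{equation}
It is positive semidefinite with unit trace, and its eigenvalues are
$\lambda_1\ge\lambda_2\ge\dots$. An eigenvalue is {\em extensive} if it
does not vanish as $N\to\infty$. The observable of
Ref.~\onlinecite{CMM} is the subtracted trace
\begin{equation}
\Delta_2=\Tr c^2-\lambda_1^2=\sum_{k\ge2}\lambda_k^2\,.
\end{equation}
Since $\lambda_2^2\le\Delta_2\le\lambda_2$, the averages $\ov{\Delta_2}$
and $\ov{\lambda_2}$ tend to zero together.

The overlap $q=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ satisfies
$\av{q^2}=\Tr c^2$. We set
\begin{equation}
Q=\ov{\av{q^2}}\,,\qquad S=\ov{\av{q^4}}-Q^2\,.
\end{equation}
As usual, RSB means that the averaged distribution of $|q|$ does not
concentrate on one value, that is, $S\not\to0$.

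\subsection{An Exact Criterion at Finite Size}

\begin{theorem}\label{T1}
For every $N$, every temperature and every choice of the variances
$v_{ij}$,
\begin{equation}\label{MAIN}
\left(\frac{Q}{101}\right)^{2}e^{-8/Q}\,S\;\le\;\ov{\Delta_2}\;\le\;
\frac32\,\frac{Q\,S}{Q^2+S}\,.
\end{equation}
Along any sequence of systems, $\ov{\Delta_2}\to0$ if and only if
$S\to0$.
\end{theorem}

The equivalence follows from (\ref{MAIN}). The right side is at most
$\frac34\sqrt S$. The left side is at least $101^{-2}S^3e^{-8/S}$,
because $S\le Q$.

\subsection{Counting the Extensive Eigenvalues}

By compactness, every sequence of sizes has a subsequence along which
the joint law of the couplings and of $\Gamma$ converges~\cite{AW}. We
fix any such limit. Now $\Gamma$ is a random probability measure on
$\{\pm1\}^{\mathbb Z^D}$. The pure states of positive weight are the
atoms of its tail $\sigma$-algebra.

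Call {\em short} the nearest neighbor bonds of the EA model, and the
bonds of length one or two of the ring. Let $\Lambda$ be a centered
cube and $B$ the set of short bonds inside it. The density matrix,
overlap and link overlap of this window are
\begin{equation}
c^\Lambda_{ij}=\frac{\av{\sigma_i\sigma_j}}{|\Lambda|}\quad(i,j\in\Lambda)\,,
\qquad
q_\Lambda=\frac1{|\Lambda|}\sum_{i\in\Lambda}\sigma^1_i\sigma^2_i\,,
\qquad
\hat q_\Lambda=\frac1{|B|}\sum_{e\in B}s_e^1s_e^2\,.
\end{equation}
By the ergodic theorem the two overlaps have almost sure limits
$q_\infty$ and $\hat q_\infty$ as $\Lambda\uparrow\mathbb Z^D$.

\begin{theorem}\label{T2}
In the EA model and in the ring, almost surely, the $k$-th eigenvalue
of $c^\Lambda$ has a limit $\lambda_k^\infty$ for every $k$, and exactly
one of the following holds.
\begin{enumerate}
\item[(i)] All the $\lambda_k^\infty$ vanish, and $q_\infty=0$.
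\item[(ii)] Only $\lambda_1^\infty$ is positive,
$q_\infty=\pm\lambda_1^\infty$, and $\hat q_\infty$ is constant.
\item[(iii)] All the $\lambda_k^\infty$ are positive, and neither
$|q_\infty|$ nor $\hat q_\infty$ is constant.
\end{enumerate}
Here ``constant'' refers to two replicas drawn from the given $\Gamma$.
If $\Gamma$ is a countable mixture of pure states and
$\lambda_1^\infty>0$, the number of positive $\lambda_k^\infty$ equals
the number of flip related pairs of pure states.
\end{theorem}

To return to the matrix of the whole lattice, refine the subsequence so
that $Q$ and $\ov{\Delta_2}$ converge. Translation invariance gives
$\ov{\av{q\,q_\Lambda}}=Q$ at finite $L$, so we can define
\begin{equation}
\eta=\lim_{\Lambda}\lim_L\ov{\av{(q_\Lambda-q)^2}}
=\lim_\Lambda\lim_L\left(\ov{\av{q_\Lambda^2}}-Q\right).
\end{equation}

\begin{corollary}\label{C3}
If $\lim_L\ov{\Delta_2}>\eta$, case (iii) has positive probability. If
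$\eta=0$, then $\ov{\lambda_k}\to\ov{\lambda_k^\infty}$ for every $k$.
In particular, if $\eta=0$ and $S\not\to0$, then
$\lim_L\ov{\lambda_k}>0$ for every $k$.
\end{corollary}

\subsection{Two Simple Examples}

Neither theorem holds for arbitrary measures. Suppose first that the
spins are independent with a common mean, equal to $0$ with probability
$\frac12$ and to $\pm m$ with probability $\frac14$ each. This mimics a
first order transition. Then $\lambda_1\to m^2/2$ and $\Delta_2\le1/N$.
Yet $|q|$ tends to $m^2$ with probability $\frac14$ and to $0$
otherwise. The overlap fluctuates with only one extensive eigenvalue,
through the amplitude of the order. The lower bound in (\ref{MAIN}) has
to exclude this.

Next take the uniform measure on $\pm\xi,\pm\xi'$, where $\xi$ and
$\xi'$ are orthogonal configurations. Then
$\lambda_1=\lambda_2=\frac12$ and $\lambda_3=0$, a spectrum that
Theorem~\ref{T2} forbids.

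\section{The Finite Size Inequalities\label{FINITE}}

We prove Theorem~\ref{T1}. Write $u=\sigma/\sqrt N$, $p=\Tr c^2$ and
$R(\sigma)=u\cdot c\,u$. Thus $R(\sigma)$ is the mean squared overlap
of $\sigma$ with another replica, $\av R=p$, and
$0\le R\le\lambda_1\le\sqrt p$.

\subsection{The Upper Bound}

The argument is a weighted version of Welch's bound on inner
products~\cite{WELCH}, and does not use the disorder. Consider the
tensors
\begin{equation}
M_{ijkl}=\av{u_iu_ju_ku_l}\,,\qquad
G_{ijkl}=c_{ij}c_{kl}+c_{ik}c_{jl}+c_{il}c_{jk}\,.
\end{equation}
Contracting all indices gives $M\cdot M=\av{q^4}$,
$M\cdot G=3\av{R^2}\ge3p^2$ and $G\cdot G=3p^2+6\Tr c^4$. Moreover
$\Tr c^4\le\lambda_1^2p=(p-\Delta_2)p$. The Cauchy-Schwarz inequality
yields $9p^4\le\av{q^4}(9p^2-6p\Delta_2)$, or
\begin{equation}\label{SAMPLE}
\Delta_2\le\frac32\left(p-\frac{p^3}{\av{q^4}}\right).
\end{equation}
By H\"older's inequality, $\ov{p^3/\av{q^4}}\ge Q^3/\ov{\av{q^4}}$. This
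proves the upper bound in (\ref{MAIN}).

The factor $\frac32$ is optimal. As $\beta\to0$ we have $Q=1/N$,
$\av{q^4}=(3N-2)/N^3$ and $\Delta_2=(N-1)/N^2$, so the ratio of the two
sides is $1-2/(3N)$.

\subsection{The Lower Bound}

We need the Brascamp-Lieb inequality~\cite{BL}. For a probability
density $e^{-U}$ with positive definite Hessian $U''$, it states that
$\Var f\le\mathbb E\,[\nabla f\cdot(U'')^{-1}\nabla f]$. Its use for
Gaussian spin glasses is taken from Ref.~\onlinecite{FPR}. For linear
functionals the next lemma gives the comparison of total and thermal
variances found there. We shall apply it to a nonlinear one.

\begin{lemma}\label{POINCARE}
Let $F(\Gamma,\sigma^0)$ be a $C^1$ function of the Gibbs weights and
of one replica, unchanged when the same gauge transformation acts on
both. Put $\varphi(\sigma^0,\sigma^1)=\partial F/\partial\Gamma(\sigma^1)$.
Then $\Var F\le\ov{\av{\varphi^2}}$, where the variance is over the
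disorder and $\sigma^0$.
\end{lemma}

{\em Proof.} Keep only the bonds with $v_e>0$. Pass to the gauge in
which all the spins of $\sigma^0$ are $+1$, so that the couplings
become $\tilde J_e=J_es_e(\sigma^0)$. Both the Gaussian density and the
partition function $Z$ are gauge invariant. Hence $\tilde J$ has a
density proportional to $e^{-U}$, with
\begin{equation}
U=\sum_e\frac{\tilde J_e^2}{2v_e}-\beta\sum_e\tilde J_e+\log Z(\tilde J)\,,
\qquad
U''_{ee'}=\frac{\delta_{ee'}}{v_e}+\beta^2\av{s_e;s_{e'}}\,.
\end{equation}
In this gauge $F$ is a function of $\tilde J$, with
$\partial F/\partial\tilde J_e=\beta\av{\varphi;s_e}$. Here and in the
next sentence the brackets act on $\sigma^1$ only. For every vector
$\xi$, Cauchy-Schwarz gives
$(\xi\cdot\nabla F)^2\le\av{\varphi^2}\,\xi\cdot U''\xi$, and therefore
$\nabla F\cdot(U'')^{-1}\nabla F\le\av{\varphi^2}$. The Brascamp-Lieb
inequality concludes the proof. $\square$

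The functional we use is built on $b=R/\sqrt p$. If $c$ has one
extensive eigenvalue, $b$ is the squared amplitude of the
configuration, and it does not respond to a change of the Gibbs
weights. In general $0\le b\le1$ and $\av{b^2}\le\av b=\sqrt p$. Write
$b_0,b_1$ for its values on two replicas with overlap $q$.

\begin{lemma}\label{FACTOR}
In every sample, $\av{(q^2-b_0b_1)^2}\le25\,\Delta_2$.
\end{lemma}

{\em Proof.} Let $\|\cdot\|$ be the thermal $L^2$ norm, and let $a$ be
the component of $u$ along a leading unit eigenvector of $c$. Then
$\|q-a_0a_1\|^2=\Delta_2$. Since $|q|,|a|\le1$, this gives
$\|q^2-a_0^2a_1^2\|\le2\sqrt{\Delta_2}$.

Write $R=\lambda_1a^2+R'$. Here $0\le R'\le\lambda_2$ and
$\av{R'}=\Delta_2$. We have
\begin{equation}
b-a^2=\frac{R'}{\sqrt p}-\left(1-\frac{\lambda_1}{\sqrt p}\right)a^2\,,
\qquad 0\le1-\frac{\lambda_1}{\sqrt p}\le\frac{\Delta_2}p\le1\,.
\end{equation}
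The two terms have opposite signs, and $\av{a^4}\le\av{a^2}=\lambda_1$.
Hence
$\|b-a^2\|^2\le(\lambda_2+\lambda_1)\Delta_2/p\le2\Delta_2/\sqrt p$.
Both $\|b\|$ and $\|a^2\|$ are at most $p^{1/4}$, so
\begin{equation}
\|b_0b_1-a_0^2a_1^2\|\le\|b-a^2\|\,(\|b\|+\|a^2\|)\le2\sqrt{2\Delta_2}\,.
\end{equation}
Finally, $2+2\sqrt2<5$. $\square$

We must cut off the samples in which $p$ is small. Set $p_1=Q^2/16$ and
$p_0=p_1e^{-8/Q}$. Let $\chi(p)$ equal $0$ below $p_0$, equal $1$ above
$p_1$, and equal $\frac Q8\log(p/p_0)$ in between. Its two corners can
be rounded off with arbitrarily small loss. Put
\begin{equation}
F=\chi(p)\,b(\sigma^0)\,,\qquad \mu=\ov{\av F}\,,\qquad
V=\Var F\,,\qquad P=\mathrm{Prob}(p\le p_1)\,.
\end{equation}
The derivatives of $R(\sigma^0)$ and $p$ with respect to
$\Gamma(\sigma^1)$ are $q^2$ and $2R(\sigma^1)$. Therefore
\begin{equation}
\varphi=\frac{\chi}{\sqrt p}\,(q^2-b_0b_1)+2\chi'\sqrt p\;b_0b_1\,.
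\end{equation}
Now $\av{b_0^2b_1^2}\le p$, and $p\chi'\le Q/8$ vanishes for $p>p_1$.
Lemmas~\ref{POINCARE} and~\ref{FACTOR} give
\begin{equation}\label{VBOUND}
V\le\frac{50}{p_0}\,\ov{\Delta_2}+\frac{Q^2}8\,P\,.
\end{equation}

The last term can be absorbed in the left side. Indeed
$\av F=\chi\sqrt p\ge p-\sqrt{p_1}$, so $\mu\ge3Q/4$. On the other hand
$\av F\le Q/4$ when $p\le p_1$. Chebyshev's inequality gives
$P\le4V/Q^2$, and (\ref{VBOUND}) becomes
\begin{equation}
V\le100\,\ov{\Delta_2}/p_0=1600\,Q^{-2}e^{8/Q}\,\ov{\Delta_2}\,.
\end{equation}

It remains to write
\begin{equation}
q^2-\mu^2=(q^2-b_0b_1)+(b_0b_1-F_0F_1)+(F_0F_1-\mu^2)
\end{equation}
and to take $L^2$ norms over the disorder and the replicas. The first
term has norm at most $5\,\ov{\Delta_2}^{\,1/2}$. The second vanishes
for $p>p_1$, so its squared norm is at most $p_1P\le V/4$. The third
has norm at most $2\sqrt V$, because $0\le F\le1$. Thus
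\begin{equation}
\sqrt S\le5\,\ov{\Delta_2}^{\,1/2}+\tfrac52\sqrt V
\le101\,Q^{-1}e^{4/Q}\,\ov{\Delta_2}^{\,1/2}\,,
\end{equation}
which is the lower bound in (\ref{MAIN}). $\square$

\section{The Thermodynamic Limit\label{LIMIT}}

We prove Theorem~\ref{T2} and Corollary~\ref{C3}. Until
subsection~\ref{COR} we write $q,\hat q$ for $q_\infty,\hat q_\infty$.
We define them everywhere as upper limits, so that they are unchanged
when finitely many spins are flipped.

\subsection{Local Deformations}

On the short bonds write $\beta J_e=\kappa g_e+\beta J'_e$, where the
$g_e$ are independent standard Gaussians and $J'$ is independent of
$g$. For the EA model we take $\kappa=\beta$ and $J'=0$. For the ring
we take $\kappa=2^{-\rho/2}\beta$. Given a measure $\nu$ and
$\delta\in\mathbb R^B$, its {\em deformation} $\nu^\delta$ is the
probability measure proportional to
$\exp(\sum_{e\in B}\delta_es_e)\,\nu$. We use three properties of the
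limit.
\begin{enumerate}
\item[(A)] The law of $(g,\Gamma)$ is translation invariant, and
$\Gamma$ is symmetric under $\sigma\to-\sigma$.
\item[(B)] The vector $g_B$ is independent of the cavity state
$\Gamma^{-\kappa g_B}$.
\item[(C)] Almost surely, flipping one spin maps $\Gamma$-null sets to
$\Gamma$-null sets.
\end{enumerate}
The first two hold at finite size and pass to the limit by continuity.
For (C), consider the relative entropy of the finite volume measure
with respect to its image under the flip of $\sigma_i$. It equals
$2\beta\sum_jJ_{ij}\av{\sigma_i\sigma_j}$. By Gaussian integration by
parts its mean is at most $2\beta^2\sum_jv_{ij}$, which is bounded in
$L$. The same bound holds for the marginal on any window, and hence for
the limit by lower semicontinuity. Finite relative entropy implies (C).

The Gaussian density is positive, so (B) has the following consequence.
\begin{enumerate}
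\item[(D)] A property that holds almost surely for $\Gamma$ also holds
almost surely for $\Gamma^\delta$, for every window and Lebesgue almost
every $\delta$.
\end{enumerate}

\subsection{Valleys}

Let $K_\Lambda$, $K$ and $\hat K$ be the integral operators on
$L^2(\Gamma)$ with kernels $q_\Lambda$, $q$ and $\hat q$. The operator
$K_\Lambda=|\Lambda|^{-1}\sum_{i\in\Lambda}\sigma_i\otimes\sigma_i$ has
the same nonzero eigenvalues as $c^\Lambda$. By bounded convergence it
tends to $K$ in Hilbert-Schmidt norm. The $\lambda_k^\infty$ therefore
exist and are the eigenvalues of $K$. Both $K$ and $\hat K$ are
positive semidefinite, with trace at most one. Their eigenfunctions
with nonzero eigenvalue are bounded and tail measurable.

Let $\mathcal V$ be the $\sigma$-algebra generated by the ranges of $K$
and $\hat K$ and by the pure states of positive weight. It is countably
generated up to null sets, and it is invariant under the global flip.
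We call {\em valleys} the conditional measures
$\Gamma_\sigma=\Gamma(\,\cdot\,|\mathcal V)(\sigma)$. A similar grouping
of states by their overlaps appears in Refs.~\onlinecite{AD,READ}.

Distinct valleys are mutually singular. So if $\Gamma_\sigma$ and
$\Gamma_{\sigma'}$ agree on all even functions, they are equal or flip
related. A deformation multiplies $\Gamma$ by a density bounded above
and below. It therefore preserves $\mathcal V$ and the ranges and ranks
of both operators, and it maps each valley $\Gamma_\sigma$ to
$\Gamma_\sigma^\delta$.

Almost every valley gives positive probability to each pattern $\omega$
in a window. To see this, let $E\in\mathcal V$ be the set where
$\Gamma_\sigma(\omega)=0$. Then $E\cap\{\sigma_\Lambda=\omega\}$ is
null. Since $E$ is a tail event, (C) gives the same for every other
pattern. Hence $E$ is null.

\begin{lemma}\label{RANGE}
Almost surely, for every site $i$ and short bond $e$, the function
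$\sigma\mapsto\av{\sigma_i}_{\Gamma_\sigma}$ lies in the closure of
$\ran K$, and $\sigma\mapsto\av{s_e}_{\Gamma_\sigma}$ lies in the
closure of $\ran\hat K$.
\end{lemma}

{\em Proof.} Take the eigenfunctions of $K$ and $\hat K$ with eigenvalue
above $1/n$, and the indicators of the pure states with weight above
$1/n$. Let $\mathcal H_n$ be the space of polynomials of degree at most
$n$ in these functions. It is finite dimensional and translation
covariant, and $\bigcup_n\mathcal H_n$ is dense in $L^2(\mathcal V)$.

Let $\Pi$ be the orthogonal projector onto $\ker K$, and $\Pi_n$ the
one onto $\Pi\mathcal H_n$. By (A),
\begin{equation}
\ov{\|\Pi_n\sigma_i\|^2}=\ov{\Tr\Pi_nK_\Lambda}
\;\longrightarrow\;\ov{\Tr\Pi_nK}=0\,.
\end{equation}
The left side does not depend on $\Lambda$, so it vanishes. Hence
$\Pi\sigma_i$ is orthogonal to $L^2(\mathcal V)$. The remainder
$(1-\Pi)\sigma_i$ lies in the closure of $\ran K$, which is contained in
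$L^2(\mathcal V)$. It is therefore the conditional expectation of
$\sigma_i$. The proof for $s_e$ is the same, with $\hat K$ in place of
$K$. $\square$

\subsection{Linear Independence of the Magnetizations}

This is the step that converts a count of states into a count of
eigenvalues. Take a window of side at least three. For a probability
measure $\nu$ on $\{\pm1\}^\Lambda$ define the polynomials
\begin{equation}
Z_\nu(t)=\Big\langle\prod_{e\in B}(1+t_es_e)\Big\rangle_\nu\,,\qquad
Y_{\nu,i}(t)=\Big\langle\sigma_i\prod_{e\in B}(1+t_es_e)\Big\rangle_\nu\,.
\end{equation}
With $t_e=\tanh\delta_e$ we have
$\av{\sigma_i}_{\nu^\delta}=Y_{\nu,i}/Z_\nu$. Every even monomial in the
spins is a product of bond variables, so $Z_\nu$ determines all the
even correlations of $\nu$.

\begin{lemma}\label{INDEP}
Let $\nu_0,\dots,\nu_r$ be strictly positive probability measures on
$\{\pm1\}^\Lambda$. Suppose that each has a nonzero magnetization at
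some site, and that no two agree on all even functions. If
$\sum_a\gamma_a\av{\sigma_i}_{\nu_a^\delta}=0$ for all $i\in\Lambda$ and
almost all $\delta$, then all the constants $\gamma_a$ vanish.
\end{lemma}

{\em Proof.} Call {\em faces} the plaquettes of the EA lattice, or the
triangles $\{i,i+1,i+2\}$ of the ring. Every bond of $B$ lies on a face
inside $\Lambda$. Any two bonds are joined by a chain of such faces in
which consecutive faces share a bond.

We first show that $Z_\nu$ is irreducible when $\nu$ is strictly
positive. The product of the $s_e$ around a face is $1$, so $Z_\nu$ has
degree exactly one in each variable. A nontrivial factorization would
thus split $B$ into two nonempty sets, the variables of the two
factors. Some face would be split into nonempty parts $C$ and $C'$.
Normalize both factors to $1$ at $t=0$ and compare coefficients:
\begin{equation}
1=\Big\langle\prod_{e\in C\cup C'}s_e\Big\rangle_\nu
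=\Big\langle\prod_{e\in C}s_e\Big\rangle_\nu
\Big\langle\prod_{e\in C'}s_e\Big\rangle_\nu\,.
\end{equation}
The product over a nonempty proper part of a face takes both signs.
Both factors on the right then have modulus below one, a contradiction.

The $Z_{\nu_a}$ are thus distinct irreducible polynomials, equal to $1$
at the origin. The hypothesis gives
\begin{equation}
\sum_a\gamma_aY_{\nu_a,i}\prod_{b\ne a}Z_{\nu_b}=0\,.
\end{equation}
If $\gamma_a\ne0$, unique factorization shows that $Z_{\nu_a}$ divides
$Y_{\nu_a,i}$. The latter has degree at most one in each variable, so
the quotient is a constant, namely $\av{\sigma_i}_{\nu_a}$. For
$e=\{i,j\}$ the coefficient of $t_e$ now gives
$\av{\sigma_j}=\av{\sigma_i}\av{s_e}$ under $\nu_a$, and likewise with
$i$ and $j$ exchanged. Since $|\av{s_e}|<1$, all the magnetizations of
$\nu_a$ vanish, contrary to the assumption. $\square$

\subsection{Finite Rank Implies Rank One}

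We work on the event that $K$ has finite rank $r\ge1$. This event is
invariant under translations and deformations.

{\em Step 1: finitely many valleys are magnetized.} Let $A$ be the set
of $\sigma$ for which $q(\sigma,\cdot)\ne0$ in $L^2(\Gamma)$. It has
positive measure. The function $q(\cdot,\tau)$ is $\mathcal V$
measurable, so
\begin{equation}
q(\sigma,\tau)=\lim_\Lambda|\Lambda|^{-1}\sum_{i\in\Lambda}
\av{\sigma_i}_{\Gamma_\sigma}\tau_i\,.
\end{equation}
Hence the valleys in $A$ have a nonzero magnetization at some site.

Draw $r+1$ independent configurations $\sigma^0,\dots,\sigma^r$ from
$A$. The functions $q(\sigma^a,\cdot)$ lie in the $r$ dimensional space
$\ran K$, so $\sum_a\gamma_aq(\sigma^a,\cdot)=0$ for some
$\gamma\ne0$. By Lemma~\ref{RANGE} and (D), for almost every $\delta$
there are $\psi_{i,\delta}\in L^2(\Gamma)$ such that
\begin{equation}
\av{\sigma_i}_{\Gamma_\sigma^\delta}
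=\int q(\sigma,\tau)\,\psi_{i,\delta}(\tau)\,\Gamma(d\tau)
\quad\text{for almost every }\sigma\,.
\end{equation}
By Fubini's theorem,
$\sum_a\gamma_a\av{\sigma_i}_{\Gamma^\delta_{\sigma^a}}=0$ for every
window, every $i$ and almost every $\delta$. Lemma~\ref{INDEP}, applied
in large windows, shows that two of the $r+1$ valleys have the same
even correlations.

This holds for almost every draw. Hence $A$ is a union of at most $r$
sets $A_\alpha$, each made of two flip related atoms of $\mathcal V$.
The family $\{A_\alpha\}$ is translation covariant and is unchanged by
deformations.

{\em Step 2: there is only one pair.} This step is a form of the
stochastic stability argument~\cite{NS,AD,AC}. Let $\mathsf E$ denote
the disorder average on our event, combined with a uniform choice of
$\alpha$. The event and the family $\{A_\alpha\}$ are determined by the
cavity state. By (B) we can therefore integrate by parts in $g_B$ under
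$\mathsf E$. Write $\partial_e=\partial/\partial g_e$, so that
$\partial_e\av f=\kappa\av{f;s_e}$.

Let $\av\cdot_\alpha$ be the average conditioned on $A_\alpha$, and put
\begin{equation}
w=\Gamma(A_\alpha)\,,\qquad m_e=\av{s_e}\,,\qquad n_e=\av{s_e}_\alpha\,.
\end{equation}
Denote by $[\,\cdot\,]$ the limit of the average over $e\in B$. The
kernel $\hat q(\sigma,\tau)$ is even and $\mathcal V$ measurable in
$\tau$. It therefore takes a single value $h(\sigma)$ for
$\tau\in A_\alpha$, and $h$ is unchanged by deformations. Averaging over
$\tau$ gives $h=[n\,s]$. In particular $\av h=[mn]$, and on $A_\alpha$
the function $h$ equals the constant $[n^2]$.

Consider $X=|B|^{-1}\sum_{e\in B}(g_en_e-\partial_en_e)$. Two
integrations by parts give
\begin{equation}
\mathsf E\,X^2=\frac1{|B|^2}\,\mathsf E\Big(\sum_en_e^2
+\kappa^2\sum_{e,e'}\av{s_e;s_{e'}}_\alpha^2\Big).
\end{equation}
The double sum, divided by $|B|^2$, equals
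$\av{(\hat q^{12}_\Lambda)^2-2\hat q^{12}_\Lambda\hat q^{13}_\Lambda
+\hat q^{12}_\Lambda\hat q^{34}_\Lambda}_\alpha$, where the superscripts
label replicas. It tends to zero because $\hat q$ is constant on
$A_\alpha\times A_\alpha$. Thus $\mathsf E\,X^2\to0$. On the other hand,
\begin{equation}
\mathsf E\,\big(\av hX\big)
=\frac1{|B|}\sum_{e\in B}\mathsf E\,\big(n_e\partial_e\av h\big)
\;\longrightarrow\;\kappa\,\mathsf E\,\av{h;h}\,.
\end{equation}
So $h$ is constant under $\Gamma$. Since $w>0$, this yields
\begin{equation}\label{MN}
[mn]=[n^2]\,.
\end{equation}

Next, $\partial_ew=\kappa w(n_e-m_e)$ and
$\partial_e^2w=2\kappa^2w\,m_e(m_e-n_e)$. Average the identity
$\mathsf E\,\partial_e^2w=\mathsf E\,(g_e^2-1)w$ over $e\in B$. The
right side is at most $\sqrt{2/|B|}$ in modulus. With (\ref{MN}) we
obtain
\begin{equation}
0=\mathsf E\,w\big([m^2]-[mn]\big)=\mathsf E\,w\,[(m-n)^2]\,.
\end{equation}
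By translation invariance, $n_e=m_e$ almost surely on every short bond.

By (D) the same is true after almost every deformation. The polynomials
$Z_\Gamma$ and $Z_{\Gamma(\cdot|A_\alpha)}$ then have equal logarithmic
derivatives, so they coincide in every window. The two measures agree
on even functions and are both flip symmetric. Hence they are equal,
and $w=1$.

Thus $\mathcal V$ consists of two flip related atoms. It follows that
$r=1$, that $q=\pm\lambda_1^\infty$, and that $\hat q$ is constant. This
is case (ii).

\subsection{End of the Proofs\label{COR}}

If $K=0$ we are in case (i). Suppose now that $K$ has infinite rank.
Inequality (\ref{SAMPLE}) holds in every window and passes to the
limit. It shows that $\av{q_\infty^4}>\av{q_\infty^2}^2$, so
$|q_\infty|$ is not constant.

If $\hat q_\infty$ were constant, Lemma~\ref{RANGE} would give
$\av{s_e}_{\Gamma_\sigma}=\av{s_e}$ for almost every valley. By (D) this
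would persist after almost every deformation. As above, every valley
would then have the even correlations of $\Gamma$. There would be at
most one pair of valleys, and $K$ would have rank at most one. So
$\hat q_\infty$ is not constant, and we are in case (iii).

Finally let $\Gamma$ be a countable mixture of pure states. These are
then the atoms of $\mathcal V$, so in case (ii) there is exactly one
pair. In case (iii) there are infinitely many, since the rank of $K$
cannot exceed their number. This proves Theorem~\ref{T2}. $\square$

For Corollary~\ref{C3} we return to finite $L$. The nonzero eigenvalues
of $c$ and $c^\Lambda$ are those of the kernels $q$ and $q_\Lambda$ on
the same space $L^2(\Gamma)$. The Hoffman-Wielandt
inequality~\cite{HW} gives
\begin{equation}
\sum_k\ov{\big(\lambda_k(c)-\lambda_k(c^\Lambda)\big)^2}
\le\ov{\av{(q-q_\Lambda)^2}}\,.
\end{equation}
Let $L\to\infty$ and then $\Lambda\uparrow\mathbb Z^D$. We find
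$|\ov{\lambda_k}-\ov{\lambda_k^\infty}|\le\sqrt\eta+o(1)$ and, by the
triangle inequality,
\begin{equation}
\Big(\lim_L\ov{\Delta_2}\Big)^{1/2}\le
\Big(\sum_{k\ge2}\ov{(\lambda_k^\infty)^2}\Big)^{1/2}+\sqrt\eta\,.
\end{equation}
Together with Theorems~\ref{T1} and~\ref{T2}, this proves the three
assertions. $\square$

\section{Results for the Two Models\label{RESULTS}}

\subsection{The Four Dimensional Model}

By Theorem~\ref{T1}, a positive limit of $\ov{\Delta_2}$, such as the
one extrapolated in Ref.~\onlinecite{CMM}, is necessary and sufficient
for RSB.

The theorem also fixes the finite size behavior. The Binder parameter
is $\mathcal B=1-S/(2Q^2)$. If $Q$ stays bounded away from zero,
(\ref{MAIN}) gives
\begin{equation}
C^{-1}(1-\mathcal B)\le\ov{\Delta_2}\le C\,(1-\mathcal B)
\end{equation}
with $C$ independent of $L$. The two tests cannot disagree
asymptotically.

This corrects one part of the analysis in Ref.~\onlinecite{CMM}, where
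the droplet picture was represented by $\ov{\Delta_2}\propto
L^{-2\theta}$ and that fit was rejected. In the droplet
picture~\cite{FH} a fraction of order $L^{-\theta}$ of the samples has
an active excitation of the size of the system, so $S$ is of order
$L^{-\theta}$. Theorem~\ref{T1} then forces $\ov{\Delta_2}$ to be of
order $L^{-\theta}$ too. The failure of the $L^{-2\theta}$ fit is
therefore not evidence against droplets.

Hukushima and Iba~\cite{HI} remarked that a second extensive eigenvalue
would also arise from large excitations with a fractal
surface~\cite{TNT}, whose link overlap is trivial. Such excitations do
not produce distinct local states~\cite{NS01}. The window matrix
separates the two scenarios, since in case (iii) the link overlap must
fluctuate. Corollary~\ref{C3} gives a sufficient condition for this
case in terms of measurable quantities, namely
$\lim_L\ov{\Delta_2}>\eta$.

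\subsection{The Long Range Ring}

We use two results of Ref.~\onlinecite{FPR}: its Theorem~1, and the
overlap locking bound stated in its section~4. For every $1<\rho<2$
there are $a,C,T_0>0$ such that, for $0<T\le T_0$ and all large $N$,
\begin{equation}
S\ge aT\,,\qquad
\ov{\av{(q_\Lambda-q)^2}}\le C\,T\,|\Lambda|^{-(1-\rho/2)}\,.
\end{equation}
The second bound gives $\eta=0$ along every subsequence, so the last
assertion of Corollary~\ref{C3} applies. Every sequence of sizes has a
subsequence of the kind used there, and we obtain the following.

\begin{corollary}
For the ring with $1<\rho<2$ and $0<T\le T_0(\rho)$, the density matrix
of the whole system satisfies
\begin{equation}
\liminf_{N\to\infty}\ov{\lambda_k}>0\qquad\text{for every }k\ge1\,.
\end{equation}
\end{corollary}

\section{Conclusions\label{END}}

For Gaussian couplings, a second extensive eigenvalue of the density
matrix is equivalent to RSB, and in an ordered phase the subtracted
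trace scales like the distance of the Binder parameter from one. In
large windows the number of extensive eigenvalues is zero, one or
infinite. In the long range ring at low temperature it is infinite,
also for the whole system.

Some limits of these results should be kept in mind. We have not shown
that the four dimensional model has RSB, or even that it orders; the
evidence for both remains numerical. For the matrix of the whole
lattice Theorem~\ref{T1} is unconditional, but the passage from two
eigenvalues to infinitely many needs $\eta=0$, which is known for the
ring and not for the EA model. The constant in the lower bound of
(\ref{MAIN}) is small enough that it constrains only the scaling with
$L$. Finally, that bound uses Gaussian disorder, so it does not cover
the binary couplings of Ref.~\onlinecite{HI}.

\begin{thebibliography}{99}
\bibitem{MPV} M.~M\'ezard, G.~Parisi and M.~A.~Virasoro,
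{\em Spin Glass Theory and Beyond} (World Scientific, Singapore, 1987).
\bibitem{SK} P.~Lopatto, arXiv:2607.11756;
P.~M.~Aronow and P.~Lopatto, arXiv:2609.17442.
\bibitem{FH} D.~S.~Fisher and D.~A.~Huse, Phys. Rev. B {\bf 38}, 386
(1988).
\bibitem{SINOVA} J.~Sinova, G.~Canright and A.~H.~MacDonald,
Phys. Rev. Lett. {\bf 85}, 2609 (2000); J.~Sinova, G.~Canright,
H.~E.~Castillo and A.~H.~MacDonald, Phys. Rev. B {\bf 63}, 104427
(2001).
\bibitem{CMM} L.~Correale, E.~Marinari and V.~Mart\'\i n-Mayor,
arXiv:cond-mat/0207460.
\bibitem{HI} K.~Hukushima and Y.~Iba, arXiv:cond-mat/0207123.
\bibitem{NS} C.~M.~Newman and D.~L.~Stein, Int. J. Mod. Phys. B
{\bf 24}, 2091 (2010).
\bibitem{AD} L.-P.~Arguin and M.~Damron, arXiv:1010.2677.
\bibitem{AC} M.~Aizenman and P.~Contucci, J. Stat. Phys. {\bf 92}, 765
(1998); L.-P.~Arguin and S.~Chatterjee, arXiv:1011.1823.
\bibitem{NRS} C.~M.~Newman, N.~Read and D.~L.~Stein, arXiv:2207.10208.
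\bibitem{READ} N.~Read, arXiv:2406.13071.
\bibitem{FPR} S.~Franz, G.~Parisi and F.~Ricci-Tersenghi,
arXiv:2612.47081.
\bibitem{KAS} G.~Kotliar, P.~W.~Anderson and D.~L.~Stein, Phys. Rev. B
{\bf 27}, 602 (1983).
\bibitem{AW} M.~Aizenman and J.~Wehr, Commun. Math. Phys. {\bf 130},
489 (1990).
\bibitem{WELCH} L.~R.~Welch, IEEE Trans. Inf. Theory {\bf 20}, 397
(1974).
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, J. Funct. Anal. {\bf 22},
366 (1976).
\bibitem{HW} A.~J.~Hoffman and H.~W.~Wielandt, Duke Math. J. {\bf 20},
37 (1953).
\bibitem{TNT} F.~Krzakala and O.~C.~Martin, Phys. Rev. Lett. {\bf 85},
3013 (2000); M.~Palassini and A.~P.~Young, {\em ibid.} {\bf 85}, 3017
(2000).
\bibitem{NS01} C.~M.~Newman and D.~L.~Stein, Phys. Rev. Lett. {\bf 87},
077201 (2001).
\end{thebibliography}

\end{document}
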